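# Lipschitz Selections with Almost Minimal Seminorm in Nearly Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ assign a convex polytope of bounded dimension in a normed space to each point of an $N$-point metric space. C. Fefferman asked how fast one can compute a selection of $F$ whose Lipschitz seminorm is minimal up to a constant factor. We give a randomized algorithm which attains the factor $1+\varepsilon$. If the metric is given by a weighted graph, its work is $\varepsilon^{-2}$ times the size of the input, up to logarithmic factors. If the metric is given by a matrix, its work is $O(N^2)$ for fixed $\varepsilon$, which is optimal. The constraints $f(x)\in F(x)$ hold exactly, and the work does not depend on any condition number.

We also show that no finiteness principle yields the factor $1+\varepsilon$, and that the exact problem in $\ell^3_\infty$ contains general linear programming with bounded variables.

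**Contents**

1. Introduction.
2. Three tools from linear programming.
3. A small tree over a metric space.
4. Balanced refinements on the tree and central sections.
5. Main Theorem for weighted graphs.
6. Metric spaces given by a distance matrix.
7. Lower bounds and the exact problem.

## 1. Introduction.

Let $(\mathcal M,\rho)$ be a metric space with $N\ge2$ points, and let $X=(\mathbf R^D,\|\cdot\|)$ be a normed space with unit ball $B_X$. Suppose that a non-empty compact convex set $F(x)\subset X$ is given for each $x\in\mathcal M$. We call $f:\mathcal M\to X$ a *selection* of $F$ if $f(x)\in F(x)$ for every $x$. Put

$$\|f\|_{\rm Lip}=\max_{x\ne y}\frac{\|f(x)-f(y)\|}{\rho(x,y)},\qquad |F|=\min\{\|f\|_{\rm Lip}: f\text{ is a selection of }F\}.$$

The following problem is due to Fefferman; see [S1, Section 1] and [FI, Section 8.7].

**Problem 1.1.** Let the sets $F(x)$ be polytopes. Compute a selection $f$ with $\|f\|_{\rm Lip}\le C(D)\,|F|$. Can this ill-conditioned linear program be solved faster than by general methods, and what is the least possible work as a function of $N$?

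The order of magnitude of $|F|$ is described by the Finiteness Principle.

**Theorem 1.2** (Fefferman and Shvartsman [FS]). *For each $m\ge1$ there is $\gamma=\gamma(m)\ge1$ with the following property. Let $G$ map a pseudometric space to non-empty compact convex subsets of dimension at most $m$ of a Banach space. If the restriction of $G$ to every set of at most $2^{m+1}$ points has a $1$-Lipschitz selection, then $G$ has a $\gamma$-Lipschitz selection.*

In [S1], Shvartsman introduced *balanced refinements* as a constructive approach to this theorem. He also announced algorithms with work $O(N^3)$ for half-planes and for line segments; see [S2] for half-planes. In [S3] he gave an algorithm for half-planes which, given $\lambda$, either finds a $3\lambda$-Lipschitz selection or shows that there is no $\lambda$-Lipschitz one. Its work is $O(N^2)$, and he asked for which metric spaces substantially less work suffices. For subsets of a Euclidean space of fixed dimension, Fefferman and Pegueroles [FP] obtained a constant factor with work $O(N\log N)$, at the price of slightly enlarging the sets $F(x)$.

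All these algorithms lose a fixed factor. In Whitney's extension problem, reducing such a factor to $1+\varepsilon$ is a problem of a different kind, because the finiteness principle then fails [FK, F]. We show that it fails for Lipschitz selections as well. Nevertheless, we solve Problem 1.1 with the factor $1+\varepsilon$, in every dimension and on every metric space.

*Work* means the number of operations on a real RAM. Arithmetic, comparisons, elementary functions and drawing a random number have unit cost. Our algorithms always return a correct answer, and we bound their expected work. The letter $C$ denotes absolute constants, and $C(m)$ denotes constants depending only on $m$.

**Assumption 1.3.** (i) We have $\|a\|_\infty\le\|a\|\le D\|a\|_\infty$. Evaluating the norm, and finding a maximizer of a linear function on $B_X$, each count as $O(D)$ operations.

(ii) $F(x)=\Phi_x(P_x)$, where $\Phi_x:\mathbf R^m\to X$ is a given affine map and $P_x\subset\mathbf R^m$ is a compact polytope with non-empty interior. Each $P_x$ is given by at most $k$ inequalities $h\ge0$, with $h$ affine and non-constant.

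The inequalities in (i) hold in $\ell_p^D$, and for any norm written in an Auerbach basis. The maps $\Phi_x$ need not be injective, so (ii) covers all polytopes of dimension at most $m$. Half-spaces and other unbounded polyhedra are treated in Remark 5.3.

Our main result is the following.

**Theorem 1.4.** *Fix $m\ge 1$. Let $\rho$ be the path metric of a given connected graph $(\mathcal M,E)$ with positive edge lengths, and put $n=\#E+kN$. For every $\varepsilon\in(0,1]$ one can compute a selection $f$ of $F$ with*

$$\|f\|_{\rm Lip}\le(1+\varepsilon)\,|F| \tag{1.1}$$

*using expected work at most $C(m)\,D^C\,\varepsilon^{-2}\,n\log^{C(m)}(n/\varepsilon)$.*

Nothing is assumed about the graph, the ratios of its edge lengths, or the shapes and relative positions of the polytopes. The theorem also gives nearly linear work for any metric with a sparse, quickly computable $(1+\varepsilon)$-spanner, such as a subset of a Euclidean space of fixed dimension [CK].

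For a general metric the logarithms can be removed from the leading term.

**Theorem 1.5.** *If $\rho$ is given by its $N\times N$ matrix, a selection satisfying (1.1) can be computed using expected work at most*

$$C\,D\,N^2/\varepsilon+C(m)\,(D/\varepsilon)^C\,(N^{3/2}+kN)\log^{C(m)}(kN).$$

*For fixed $m,D,k,\varepsilon$ this is $O(N^2)$.*

If the logarithm of a condition number is allowed, the work becomes polynomial in $m$ too.

**Theorem 1.6.** *In the setting of Theorem 1.4, let $m$ be arbitrary. Suppose that we are given $\kappa\ge2$ such that $[-1,1]^m\subset P_x\subset[-\kappa,\kappa]^m$ for all $x$, and such that $f_0(x)=\Phi_x(0)$ satisfies $\|f_0\|_{\rm Lip}\le\kappa|F|$. Then a selection satisfying (1.1) can be computed using expected work at most $C(D+m)^C\varepsilon^{-2}n\log^C(n\kappa/\varepsilon)$, where both constants $C$ are absolute.*

The last theorem shows where the limits are.

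**Theorem 1.7.** *(a) Let $c\ge1$. If $\rho$ is given by a matrix, computing a selection with $\|f\|_{\rm Lip}\le c|F|$ requires expected work $\Omega(N^2)$, even for $X=\mathbf R$.*

*(b) Consider any system of linear inequalities in bounded variables. With work linear in its size, one can construct a weighted graph and polytopes $F(x)\subset\ell_\infty^3$ of bounded complexity such that the system is solvable if and only if $|F|\le1$.*

*(c) For every $N_0$ there is a polytope-valued $F$ in $\ell_\infty^3$ with $|F|\ge 151/150$ whose restriction to any $N_0$ points has a $1$-Lipschitz selection.*

By (b), a version of Theorem 1.4 with $\varepsilon=0$, even with polynomial work, would solve linear programs with bounded variables in polynomially many real operations. No such algorithm is known (compare Smale's ninth problem).

The proof of Theorem 1.4 has three steps.

* In Section 3 we build a tree of nearly linear size and logarithmic height over $\mathcal M$. Every selection lifts to the tree. Every selection on the tree averages back to $\mathcal M$, with a polylogarithmic loss in the seminorm.
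* In Section 4 we remove the ill-conditioning. Theorem 1.2 and a one-sided form of balanced refinement produce one selection on the tree at which *every* constraint has, up to a polynomial factor, its largest possible slack. After rescaling by these slacks, the linear program on the tree is well conditioned.
* In Section 5 we solve this program for a short sequence of objective functions and average the solutions. The loss from the first step then affects only the work.

The ideas borrowed for each step are credited where they are used. We make no attempt to optimize exponents, and we do not claim that the algorithm is practical.

## 2. Three tools from linear programming.

The *dual graph* of a matrix has the rows as its vertices. Two rows are adjacent if both have a non-zero entry in some column.

**Theorem 2.1** (Dong, Lee and Ye [DLY, Theorem 1.1]). *Consider the program*

$$\min\{\langle c,z\rangle: Az=b,\ z^-\le z\le z^+\}$$

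*in $n'$ variables, where the real matrix $A$ has independent rows. Suppose that a tree decomposition of the dual graph of $A$ of width at most $\tau$ is given, $\tau\ge1$. Suppose also that some solution of $Az=b$ satisfies $z^-+r\le z\le z^+-r$, where $r>0$. Put $R=\|z^+-z^-\|_2$. For $0<\delta\le1/2$, one can find a feasible point whose value exceeds the minimum by at most $\delta\|c\|_2R$, using expected work at most $Cn'\tau^2\log^C(n'R/(r\delta))$.*

The interior point only has to exist; it need not be known. Elementary functions are needed only in this algorithm.

The next lemma is essentially known; see [CEP] for a deterministic version. We include a short proof.

**Lemma 2.2.** *Fix $\ell$ and $b$. Let the variables of a system of $S\ge2$ linear inequalities be split into blocks of size at most $b$, indexed by the nodes of a rooted tree of height at most $\ell$. Assume that each inequality involves only blocks on one path from the root. Assume also that each block is confined to a bounded set by the inequalities involving it alone.*

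*Then one can decide solvability, and find the root block of a solution minimizing a given linear function of that block, using expected work at most $C'S\log^{C'}S$. Here $C'$ depends only on $\ell$ and $b$.*

*Proof.* We use induction on $\ell$, for all $b$ at once. For $\ell=0$ this is linear programming in fixed dimension, which takes linear work [M].

Let $\ell\ge1$. For each child $i$ of the root, let $K_i$ be the set of values of the root block which satisfy its own inequalities and extend to a solution on the subtree of $i$. These sets are compact and convex. We seek the lexicographically least minimizer on their intersection.

Clarkson's reweighting algorithm ([Cl]; see [GW] for the abstract form) finds this point, or detects that the intersection is empty, in an expected number $O(b\log S)$ of rounds. Apart from bookkeeping linear in $S$, a round has two parts.

First, it solves the problem for $O(b^2)$ of the sets $K_i$. To do this, merge the blocks of these children with the root block and discard the other subtrees. The new tree has height at most $\ell-1$ and blocks of size $O(b^3)$. The lexicographic minimum takes $b+1$ calls of the inductive algorithm.

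Second, it tests the point found for membership in every $K_i$. After substitution of the point, these are solvability problems of height at most $\ell-1$ and total size at most $S$.

The induction hypothesis bounds the work of both parts. ∎

Put $\eta=1/(1+m2^m)$. We call a point $c$ of a convex set $K\subset\mathbf R^m$ *deep* if

$$\text{for every }v\in K\text{ there is }v'\in K\text{ with }c=\eta v+(1-\eta)v'. \tag{2.1}$$

The following construction is the method of successive widths of Betke and Henk [BH].

**Lemma 2.3.** *A deep point of a non-empty compact convex set $K\subset\mathbf R^m$ can be found by $2m$ linear optimizations over $K$ and $C(m)$ further operations.*

*Proof.* For $i=1,\dots,m$, choose $\xi_i\ne0$ orthogonal to the previously defined vectors $w_1,\dots,w_{i-1}$. Let $a_i$ minimize and $b_i$ maximize $\langle\xi_i,\cdot\rangle$ on $K$. If $\langle\xi_i,b_i-a_i\rangle>0$, call $i$ *proper* and put $w_i=b_i-a_i$. Otherwise put $w_i=\xi_i$. Since $\langle\xi_i,w_i\rangle>0$, the $w_i$ form a basis.

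Let $z=\sum t_jw_j\in K-K$. If $i$ is not proper, then $\xi_i$ is orthogonal to $K-K$ and to all $w_j$ with $j\neq i$, so $t_i=0$. If $i$ is proper, then $|\langle\xi_i,\cdot\rangle|\le\langle\xi_i,w_i\rangle$ on $K-K$, so $|t_i|\le1+\sum_{j>i}|t_j|$. Hence $|t_i|\le2^{m-1}$ for all $i$.

Put $c=\frac1{2m}\sum(a_i+b_i)$. Then

$$c+\frac{z}{m2^m}=\frac1m\sum_i\Big(\frac{a_i+b_i}2+\frac{t_i}{2^m}(b_i-a_i)\Big)\in K.$$

For $z=c-v$ this point is the required $v'$. ∎

## 3. A small tree over a metric space.

In Sections 3–5, $\rho$ is the path metric of a graph $(\mathcal M,E)$ with edge lengths $l_e$. Put

$$L=\lceil3\log_2(N+1)\rceil,\qquad\alpha=48L^3 .$$

**Theorem 3.1.** *Using expected work at most $CL^C\,\#E$, one can construct a rooted tree $T$ with positive edge lengths and path metric $d$, a map $\psi:T\to\mathcal M$, and probability measures $\mu_x$ on $\psi^{-1}(x)$, $x\in\mathcal M$, such that:*

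*(a) $\#T\le NL^2$, and every path from the root has at most $L$ nodes;*

*(b) $\rho(\psi(s),\psi(t))\le d(s,t)$ for all $s,t\in T$;*

*(c) if $g:T\to\mathbf R$ is $1$-Lipschitz, then $x\mapsto\sum_t\mu_x(t)g(t)$ is $\alpha$-Lipschitz on $\mathcal M$.*

The proof of Theorem 1.2 in [FS] lifts the problem to the infinite tree of all paths in $\mathcal M$. Our $T$ is a small substitute for it. It is a variant of the random tree of [FRT], built from Cohen's lists [Co] as in [BGS], but it retains all values of the threshold parameter at once. Trees with several copies of each point appear in [BM, FL]. Property (c) is related to $\ell_1$-oblivious routing [RG]. For us it is essential that $\mu_x$ is positive and lies over $x$, since averaging then preserves convex constraints.

*Proof.* *STEP 1. The lists.* Enumerate $\mathcal M=\{x_1,\dots,x_N\}$ in uniformly random order. Put

$$r_i(x)=\min_{j\le i}\rho(x,x_j),\qquad I(x)=\{1\}\cup\{i\ge2:r_i(x)<r_{i-1}(x)\}.$$

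Thus $r_i(x)=\rho(x,x_i)$ for $i\in I(x)$.

The set $I(x)$ is contained in the set of record times of a random permutation. The events "$i$ is a record time" are independent and have probabilities $1/i$. Therefore $\mathbf E\,2^{\#I(x)}\le\prod_i(1+1/i)=N+1$. By Markov's inequality, with probability at least $1/2$,

$$\#I(x)\le L\quad\text{for all }x\in\mathcal M. \tag{3.1}$$

To compute the lists and the corresponding distances, run Dijkstra's algorithm from $x_1,x_2,\dots$ in turn. In the $i$-th run, $i\geq2$, scan only vertices $x$ with $\rho(x,x_i)<r_{i-1}(x)$. This is legitimate, because this set contains every shortest path from one of its points to $x_i$. A vertex $x$ is scanned $\#I(x)$ times in all. If some list becomes longer than $L$, start again. We obtain (3.1) with expected work $O(L^2\#E)$.

*STEP 2. The tree.* For $i\ge2$ put $q_i(x)=r_i(x)/r_{i-1}(x)$, with $q_i(x)=1$ if $r_{i-1}(x)=0$. Then $r_i=q_ir_{i-1}$, and $q_i(x)<1$ exactly when $i\in I(x)$.

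For $\beta\in(1-1/L,1)$, let $\sigma_\beta(x)$ be the increasing sequence consisting of $1$ and all $i\ge2$ with $q_i(x)<\beta$. Its last term is the index of $x$. By (3.1), it has at most $L$ terms and takes at most $L$ values as $\beta$ varies.

The nodes of $T$ are the non-empty initial segments of all the sequences $\sigma_\beta(x)$. The root is $(1)$, and the parent of a node is obtained by deleting its last term. Put $\psi(\dots,i)=x_i$. Let $\mu_x$ be the distribution of $\sigma_\beta(x)$ for $\beta$ uniform in $(1-1/L,1)$.

Give the edge from $(\dots,j)$ to $(\dots,j,i)$ the length $2\min r_j(x)$. Here the minimum is over all $x$ for which $(\dots,j,i)$ is an initial segment of some $\sigma_\beta(x)$. For each such $x$,

$$0<\rho(x_j,x_i)\le r_j(x)+r_i(x)\le2r_j(x).$$

This proves (b), and (a) is clear. All these objects are obtained by sorting at most $NL$ sequences of length at most $L$.

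*STEP 3. The Lipschitz estimate.* Fix $x\ne y$. It suffices to prove that

$$\mathbf E_\beta\, d(\sigma_\beta(x),\sigma_\beta(y))\le\alpha\,\rho(x,y). \tag{3.2}$$

For $i\in I(x)\cup I(y)$ with $i\ge2$, put $M_i=\max\{r_{i-1}(x),r_{i-1}(y)\}>0$. The functions $r_i$ are $1$-Lipschitz, and

$$r_{i-1}(x)\,\big(q_i(x)-q_i(y)\big)=r_i(x)-r_i(y)+q_i(y)\big(r_{i-1}(y)-r_{i-1}(x)\big).$$

This identity and the symmetric one give $|q_i(x)-q_i(y)|\le2\rho(x,y)/M_i$. Hence $i$ belongs to exactly one of $\sigma_\beta(x)$, $\sigma_\beta(y)$ with probability at most $2L\rho(x,y)/M_i$.

Suppose that $i$ is the least index belonging to exactly one of the two sequences. Let $j<i$ be the last term of their common initial segment. For $j<i'<i$ we have $q_{i'}(x)\ge\beta$, and at most $L-1$ of these ratios differ from $1$. Therefore

$$r_j(x)\le(1-1/L)^{-(L-1)}\,r_{i-1}(x)\le3M_i.$$

The same holds for $y$. The path from $\sigma_\beta(x)$ to $\sigma_\beta(y)$ thus has at most $2L$ edges, each of length at most $6M_i$.

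There are at most $2L$ possible indices $i$. So the left side of (3.2) is at most

$$\sum_i\frac{2L\rho(x,y)}{M_i}\cdot12LM_i\le48L^3\rho(x,y).\qquad∎$$

## 4. Balanced refinements on the tree and central sections.

Write $P_t=P_{\psi(t)}$ and $\Phi_t=\Phi_{\psi(t)}$. Let $o$ be the root of $T$, let $T_t$ be the subtree rooted at $t$, and let $Q=[-1,1]^D$.

A *section* over $S\subset T$ is a family $u=(u_s)_{s\in S}$ with $u_s\in P_s$. We call it *$\lambda$-Lipschitz* if

$$\|\Phi_s(u_s)-\Phi_t(u_t)\|_\infty\le\lambda\,d(s,t)\qquad(s,t\in S).$$

Let $\mathcal P(\lambda)$ be the convex set of $\lambda$-Lipschitz sections over $T$. For a section $u$ over $T$, put

$$f_u(x)=\sum_t\mu_x(t)\,\Phi_t(u_t).$$

By convexity, $f_u$ is a selection of $F$. Parts (c) and (b) of Theorem 3.1 give, respectively:

$$u\in\mathcal P(\lambda)\ \Longrightarrow\ f_u\text{ is }\alpha\lambda\text{-Lipschitz into }\ell_\infty^D,\text{ so }\|f_u\|_{\rm Lip}\le D\alpha\lambda; \tag{4.1}$$

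$$\text{every selection }f\text{ of }F\text{ equals }f_u\text{ for some }u\in\mathcal P(\|f\|_{\rm Lip}). \tag{4.2}$$

Let $K_t(\lambda)$ be the set of values $u_t$ of $\lambda$-Lipschitz sections over $T_t$. It is convex and increases with $\lambda$. We approximate it by the balanced refinements of [S1], taken over descendants only. Put $K_t^{[0]}(\lambda)=P_t$ and

$$K_t^{[j+1]}(\lambda)=\Big\{v\in P_t:\ \Phi_t(v)\in\bigcap_{s\in T_t\setminus\{t\}}\big[\Phi_s(K_s^{[j]}(\lambda))+\lambda\,d(t,s)\,Q\big]\Big\}.$$

Let $\ell=2^{m+1}$, and let $\gamma$ be the constant of Theorem 1.2. We do not need the refinements to stabilize. The following weaker fact is enough.

**Lemma 4.1.** *For all $t\in T$ and $\lambda\ge0$,*

$$K_t(\lambda)\subset K_t^{[\ell]}(\lambda)\subset K_t(\gamma\lambda).$$

*Proof.* The inclusion $K_t(\lambda)\subset K_t^{[j]}(\lambda)$ follows at once by induction on $j$. For the second inclusion we prove the following claim.

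*Let $v\in K_t^{[j]}(\lambda)$. Let $S\subset T_t$ have at most $j$ points in the subtree of each child of $t$. Then there is a $\lambda$-Lipschitz section over $S\cup\{t\}$ with $u_t=v$.*

For $j=0$ there is nothing to prove. Let $j\ge1$, and let $S'\neq\emptyset$ be the part of $S$ in the subtree of one child. Let $s$ be the lowest common ancestor of $S'$. Choose $v'\in K_s^{[j-1]}(\lambda)$ with $\|\Phi_t(v)-\Phi_s(v')\|_\infty\le\lambda d(t,s)$.

No subtree of a child of $s$ contains all of $S'$, so each contains at most $j-1$ of its points. By induction, $v'$ extends to a $\lambda$-Lipschitz section over $S'\cup\{s\}$. For $a\in S'$ we get

$$\|\Phi_a(u_a)-\Phi_t(v)\|_\infty\le\lambda d(a,s)+\lambda d(s,t)=\lambda d(a,t).$$

Do this for every part $S'$. Paths between different parts pass through $t$, so the claim follows.

Now let $v\in K_t^{[\ell]}(\lambda)$. On the pseudometric space $(T_t,\lambda d)$ define subsets of $\ell^D_\infty$ by $G(t)=\{\Phi_t(v)\}$ and $G(s)=\Phi_s(P_s)$ for $s\ne t$. By the claim, $G$ satisfies the hypothesis of Theorem 1.2. That theorem gives $v\in K_t(\gamma\lambda)$. ∎

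The advantage of $K^{[\ell]}_t(\lambda)$ over $K_t(\lambda)$ is that it has a description of bounded height.

**Lemma 4.2.** *The set $K_t^{[\ell]}(\lambda)$ is the set of root blocks of the solutions of a system as in Lemma 2.2, with height at most $\ell$ and blocks of size $m$. The system is jointly linear in its variables and $\lambda$. The systems for all $t\in T$ together contain at most $(k+2D)NL^{\ell+3}$ inequalities.*

*Proof.* Index the blocks by the chains $(t_0,\dots,t_j)$, $0\le j\le\ell$, in which $t_0=t$ and each term is a proper descendant of the preceding one. Require the block $v$ of such a chain to lie in $P_{t_j}$. If $j\ge1$ and $v'$ is the block of $(t_0,\dots,t_{j-1})$, require also

$$\|\Phi_{t_j}(v)-\Phi_{t_{j-1}}(v')\|_\infty\le\lambda\,d(t_{j-1},t_j).$$

This is the definition of $K_t^{[\ell]}(\lambda)$ written out. By Theorem 3.1(a), there are at most $L^\ell\,\#T_t$ chains, and $\sum_t\#T_t\le NL^3$. ∎

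**Proposition 4.3.** *Using expected work at most $C(m)D^Cn\log^{C(m)}n$, one can compute a number $\nu$ with*

$$\nu\le|F|\le D\alpha\gamma\,\nu.$$

*If $\nu=0$, one also obtains a constant selection of $F$.*

*Proof.* Find any selection of $F$, and let $\bar\lambda$ be its seminorm. Let $\nu$ be the least $\lambda\in[0,\bar\lambda]$ with $K_o^{[\ell]}(\lambda)\ne\emptyset$. We compute it by Lemmas 4.2 and 2.2, adding $\lambda$ to the root block.

By (4.2) and Lemma 4.1, $\nu\le|F|$ and $\mathcal P(\gamma\nu)\ne\emptyset$. The upper bound now follows from (4.1). If $\nu=0$, the root block found gives a point $v\in K_o(0)$, and $\Phi_o(v)$ lies in every $F(x)$. ∎

We come to the notion which removes the ill-conditioning.

**Definition 4.4.** Let $\Lambda\ge1$. A section $u^0\in\mathcal P(\Lambda\lambda)$ is *$(\lambda,\Lambda)$-central* if

$$h(u_t)\le\Lambda\,h(u_t^0)$$

for every $u\in\mathcal P(\lambda)$, every $t\in T$ and every defining inequality $h\ge0$ of $P_t$.

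**Proposition 4.5.** *Let $\Lambda=\max\{\gamma,1/\eta\}^L$. Given $\lambda$ with $\mathcal P(\lambda)\ne\emptyset$, one can compute a $(\lambda,\Lambda)$-central section using expected work at most $C(m)D^Cn\log^{C(m)}n$.*

*Proof.* Put $\lambda_j=\gamma^j\lambda$. Going down from the root, we choose $u^0_t$ to be a deep point of a set $W_t$. For the root, $W_o=K_o^{[\ell]}(\lambda_0)$. If $t$ has depth $j\ge1$ and parent $p$, then

$$W_t=\{v\in K_t^{[\ell]}(\lambda_j):\ \|\Phi_t(v)-\Phi_p(u_p^0)\|_\infty\le\lambda_j\,d(t,p)\}.$$

By Lemma 4.1, $W_t\subset K_t(\lambda_{j+1})$.

Fix $u\in\mathcal P(\lambda)$. We prove by induction on the depth $j$ of $t$ that $W_t\ne\emptyset$ and

$$u_t^0\in\eta^{j+1}u_t+(1-\eta^{j+1})\,K_t(\lambda_{j+1}). \tag{4.3}$$

For the root we have $u_o\in W_o$, and (4.3) follows from (2.1).

Let $j\ge1$. By (4.3) for $p$, there is a $\lambda_j$-Lipschitz section $w$ over $T_p$ such that the section $z=\eta^ju+(1-\eta^j)w$ over $T_p$ satisfies $z_p=u_p^0$. The section $z$ is $\lambda_j$-Lipschitz. Hence $z_t\in W_t$ by Lemma 4.1, and in particular $W_t\ne\emptyset$. By (2.1), there is $v'\in W_t$ with

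$$u_t^0=\eta z_t+(1-\eta)v'=\eta^{j+1}u_t+\eta(1-\eta^j)\,w_t+(1-\eta)\,v'.$$

Both $w_t$ and $v'$ lie in the convex set $K_t(\lambda_{j+1})$. This proves (4.3).

All depths are less than $L$. So $u^0\in\mathcal P(\gamma^L\lambda)$, by the definition of $W_t$. Since $h$ is affine and non-negative on $P_t$, (4.3) gives $h(u^0_t)\ge\eta^Lh(u_t)$. The construction of $u^0$ did not involve $u$, so $u^0$ is central.

Finally, $W_t$ is described by the system of Lemma 4.2 with at most $2D$ more inequalities on the root block. Lemmas 2.2 and 2.3 give the bound on the work. ∎

Note that $\Lambda\le N^{C(m)}$. We can afford this loss because only $\log\Lambda$ will enter the work.

## 5. Main Theorem for weighted graphs.

Orient the edges of the graph, and put $\nabla_ef=(f(x)-f(y))/l_e$ for $e=(x,y)$. Since $\rho$ is the path metric, $\|f\|_{\rm Lip}=\max_e\|\nabla_ef\|$.

In the next two statements we assume that the following are given:

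* a positive number $\lambda\ge2|F|$;
* a $(\lambda,\Lambda)$-central section $u^0$;
* a number $R_0$ such that $P_x\subset[-R_0,R_0]^m$ for all $x$.

The size of $R_0$ will not affect the work.

**Lemma 5.1.** *Let $\xi_e\in\mathbf R^D$ satisfy $\sum_e\|\xi_e\|_1\le1$, and let $0<\theta\le1/2$. One can minimize*

$$\varphi(u)=\sum_e\langle\xi_e,\nabla_ef_u\rangle$$

*over $\mathcal P(\lambda)$ up to the additive error $\theta\alpha\lambda$, using expected work $O\big((D+m)^Cn\log^C(n\Lambda/\theta)\big)$.*

*Proof.* We verify the hypotheses of Theorem 2.1.

*The variables.* By (4.2), there is $u^*\in\mathcal P(\lambda/2)$. If we move $u^*_t$ slightly into the interior of $P_t$, the section stays in $\mathcal P(\lambda)$. Centrality therefore gives $h(u_t^0)>0$ for all $t$ and $h$. Writing $p$ for the parent of $t$, we use the variables

$$\frac{u_t}{2R_0}\in[-1,1]^m,\qquad y_t=\frac{\Phi_t(u_t)-\Phi_p(u_p)}{\lambda\,d(t,p)}\in[-1,1]^D\ \ (t\ne o),\qquad z_{t,h}=\frac{h(u_t)}{2\Lambda\,h(u_t^0)}\in[0,1].$$

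The definitions of $y_t$ and $z_{t,h}$ are the equations of the program. By centrality, its feasible points correspond exactly to the elements of $\mathcal P(\lambda)$.

*The inner radius.* The section

$$\Big(1-\frac1{4\Lambda}\Big)u^*+\frac1{4\Lambda}\,u^0$$

belongs to $\mathcal P(3\lambda/4)$. For this section, $\|u_t/(2R_0)\|_\infty\le1/2$, $\|y_t\|_\infty\le3/4$ and $1/(8\Lambda^2)\le z_{t,h}\le1/2$. So we may take $r=1/(8\Lambda^2)$.

*The objective.* As a function of the vectors $g_t=\Phi_t(u_t)$, $\varphi$ is linear and vanishes on constant $g$. Hence $\varphi=\sum_t\langle c_t,y_t\rangle$, where $c_t$ is $\lambda d(t,p)$ times the sum of the coefficients of $g_s$ over $s\in T_t$. These vectors are computed in one pass over $T$.

Every choice of $y_t\in[-1,1]^D$ arises from some $\lambda$-Lipschitz map $g:T\to\ell_\infty^D$, on which no other constraint is imposed. For this map, Theorem 3.1(c) gives $|\sum\langle c_t,y_t\rangle|\le\alpha\lambda$. Thus $\|c\|_2\le\|c\|_1\le\alpha\lambda$.

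*The width.* Replace $u_t$ by several copies: one for each edge of $T$ at $t$, and one for each $h$. Use each copy only in the equations of its edge or its $h$. Arrange the copies of $u_t$ in a row, and tie consecutive ones by $m$ equations.

The ties and the edges of $T$ make the set of all copies into a tree. Let the bag of a copy consist of its ties and the equations of its edge or its $h$. A bag has at most $2m+D$ elements. Every equation lies in one bag or in two adjacent bags. All the equations containing a given variable lie in one bag. So we have a tree decomposition of the dual graph.

The ties are independent, and every other equation contains a variable occurring nowhere else. Hence the rows are independent.

There are $n'=O((D+m)nL^2)$ variables, and $R\le2\sqrt{n'}$. It remains to apply Theorem 2.1 with $\delta=\theta/(2\sqrt{n'})$. ∎

Next we remove the factor $D\alpha$ in (4.1). Turning an approximation factor into a number of iterations is familiar from flow problems [Sh]. We use the multiplicative weights method [AHK].

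**Proposition 5.2.** *For $0<\delta\le1$, one can compute a selection $f$ with*

$$\|f\|_{\rm Lip}\le|F|+\delta\lambda$$

*using expected work $O\big((D+m)^C\delta^{-2}n\log^C(n\Lambda/\delta)\big)$.*

*Proof.* Let $Z$ be the convex set of all $\zeta=(u,\beta,(b_e)_{e\in E})$ with $u\in\mathcal P(\lambda)$, $0\le\beta\le\lambda$ and $b_e\in\beta B_X$. Let $\phi_1,\dots,\phi_M$, where $M=2D\,\#E$, be the affine functions

$$\beta\pm D\,(\nabla_ef_u-b_e)_j,\qquad e\in E,\ 1\le j\le D.$$

By (4.1), $|\phi_i|\le\omega:=3D\alpha\lambda$ on $Z$. Since $\|\nabla_ef_u\|\le\beta+D\|\nabla_ef_u-b_e\|_\infty$, we have

$$\|f_u\|_{\rm Lip}\le\max_i\phi_i(\zeta). \tag{5.1}$$

Moreover, at some point of $Z$ all the $\phi_i$ equal $|F|$. Indeed, lift an optimal selection by (4.2), and put $\beta=|F|$ and $b_e=\nabla_ef_u$.

Put $\theta=\delta/(9D\alpha)$. For a probability vector $(p_i)$ we can write

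$$\sum_ip_i\phi_i=D\sum_e\langle\xi_e,\nabla_ef_u\rangle+\Big(\beta-D\sum_e\langle\xi_e,b_e\rangle\Big),\qquad\sum_e\|\xi_e\|_1\le1.$$

Lemma 5.1 minimizes the first term with error at most $\theta\omega$. The second term can be minimized exactly: take $b_e$ to be $\beta$ times a maximizer of $\langle\xi_e,\cdot\rangle$ on $B_X$, and choose the better of $\beta=0$ and $\beta=\lambda$. So we can find $\zeta\in Z$ with

$$\sum_ip_i\phi_i(\zeta)\le|F|+\theta\omega. \tag{5.2}$$

Start with weights $w_i=1$ and perform $H=\lceil\theta^{-2}\ln M\rceil$ rounds. In each round, find $\zeta$ satisfying (5.2) for $p_i=w_i/\sum_jw_j$, and multiply each $w_i$ by $1+\theta\phi_i(\zeta)/\omega$. Let $\bar\zeta\in Z$ be the average of the points found.

By (5.2), each round multiplies the total weight by at most $\exp(\theta|F|/\omega+\theta^2)$. Also $\ln(1+s)\ge s-s^2$ for $|s|\le1/2$. So the final weights satisfy

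$$H\Big(\frac{\theta\,\phi_i(\bar\zeta)}\omega-\theta^2\Big)\le\ln w_i\le\ln M+H\Big(\frac{\theta|F|}\omega+\theta^2\Big).$$

Hence $\phi_i(\bar\zeta)\le|F|+3\theta\omega=|F|+\delta\lambda$ for every $i$. By (5.1), the selection determined by $\bar\zeta$ is the required one. ∎

*Proof of Theorem 1.4.* Construct the tree of Theorem 3.1 and the number $\nu$ of Proposition 4.3. If $\nu=0$, return the constant selection. Otherwise put $\lambda=2D\alpha\gamma\nu\ge2|F|$.

Proposition 4.5 gives a central section with $\log\Lambda\le C(m)L$. A suitable $R_0$ is found by solving $2m$ linear programs in $\mathbf R^m$ for each $x$. Apply Proposition 5.2 with $\delta=\varepsilon/(2D\alpha\gamma)$. Since $\delta\lambda=\varepsilon\nu\le\varepsilon|F|$, we obtain (1.1). Adding the work of these steps gives the stated bound. ∎

*Proof of Theorem 1.6.* We may assume that $f_0$ is not constant, so $|F|>0$. Let $h(v)=h(0)+\langle a,v\rangle$ be a defining function of $P_x$. Since $[-1,1]^m\subset P_x$, we have $\|a\|_1\le h(0)$, and so $h\le(1+\kappa)h(0)$ on $P_x$. The zero section belongs to $\mathcal P(\kappa|F|)$. It is therefore $(\lambda,1+\kappa)$-central for every $\lambda\ge2|F|$.

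Given a selection $f_j$, apply Proposition 5.2 with $R_0=\kappa$, $\lambda=2\|f_j\|_{\rm Lip}$ and $\delta=1/4$. We get $f_{j+1}$ with

$$\|f_{j+1}\|_{\rm Lip}\le|F|+\tfrac12\|f_j\|_{\rm Lip}.$$

After $\lceil\log_2\kappa\rceil$ steps the seminorm is at most $3|F|$. One more step, with $\delta=\varepsilon/6$, gives (1.1). ∎

**Remark 5.3.** Fix $D$, and let each $F(x)$ be a non-empty polyhedron given by inequalities $\langle a_j,\cdot\rangle\le b_j$ in $\mathbf R^D$. This case reduces to Assumption 1.3 with linear work. If $F(x)$ is bounded, the proof of Lemma 2.3 finds its affine hull. Adding dummy coordinates gives the required parametrization with $m=D$.

In general, let $\mathcal C$ be the cone defined by all the inequalities $\langle a_j,\cdot\rangle\le0$, and let $z$ be a deep point of $\mathcal C\cap Q$. By (2.1), $\langle a_j,z\rangle=0$ only if $a_j\perp\mathcal C$. Delete the inequalities with $\langle a_j,z\rangle<0$. They can be restored at the end by adding a large multiple of $z$ to the selection.

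Let $Y$ be the span of the remaining $a_j$. Suppose that $y\in Y$ satisfies $\langle a_j,y\rangle\le0$ for all remaining $j$. Then $y+tz\in\mathcal C$ for large $t$, so $y\perp Y$ and $y=0$. Hence the set

$$\{y\in Y:\ \langle a_j,y\rangle\le b_j+\Delta\|a_j\|_1\text{ for all remaining }j\}$$

is bounded for every $\Delta\geq 0$. Take $\Delta$ to be the seminorm of any selection times an upper bound for the diameter of $\mathcal M$. After a translation by a vector of $Y^\perp$, an optimal selection has one value in this set and all its values within $\Delta$ of it. So $2D$ linear programs give a cube containing an optimal selection, and we intersect all the sets with this cube. ◁

**Remark 5.4.** For the Lipschitz *extension* problem, Theorem 1.6 needs no condition number. Let values in $X$ be prescribed at some vertices. Extend each coordinate optimally by the nearly linear scalar algorithm of [KRSS]. The resulting $f_0$ is optimal up to the factor $D$. At each free vertex, let $F(x)$ be the cube with center $f_0(x)$ and half-side $2\|f_0\|_{\rm Lip}\sum_e l_e$. These cubes contain the values of an optimal extension, and Theorem 1.6 applies with $\kappa=D+1$. So a $(1+\varepsilon)$-optimal extension is computed with expected work $O(D^C\varepsilon^{-2}\,\#E\,\log^C(N/\varepsilon))$. For earlier algorithms with Hilbert targets, see [ZB]. ◁

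## 6. Metric spaces given by a distance matrix.

We apply Theorem 1.4 to a few sparse graphs and read the whole matrix only $O(1/\varepsilon)$ times. The sampling of constraints follows Clarkson [Cl]. We regard each pair $e=\{x,y\}$ as an edge of length $\rho(x,y)$ with a fixed orientation.

**Lemma 6.1.** *Put $\mathcal L=(DN+1)\ln\big(1+N^2(5/\varepsilon)^D\big)$. Let $S$ consist of $\lceil\sqrt N(\mathcal L+1)\rceil$ independent uniformly random pairs. With probability at least $1/2$, the following holds for all $f:\mathcal M\to X$ and $\beta\ge0$. If $\|\nabla_ef\|\le\beta$ for all $e\in S$, then $\|\nabla_ef\|>(1+\varepsilon)\beta$ for at most $N^{3/2}$ pairs $e$.*

*Proof.* Let $\Xi$ be an $\varepsilon/2$-net in the dual unit ball with $\#\Xi\le(5/\varepsilon)^D$. Then $\|a\|\le(1+\varepsilon)\max_{\xi\in\Xi}\langle\xi,a\rangle$. Put

$$U(f,\beta)=\{e:\ \langle\xi,\nabla_ef\rangle>\beta\text{ for some }\xi\in\Xi\}.$$

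This set is determined by which of at most $N^2\#\Xi$ linear forms in $DN+1$ variables are positive. By the Sauer–Shelah lemma, there are at most $\exp\mathcal L$ such sets.

A given set of more than $N^{3/2}$ pairs misses $S$ with probability at most $\exp(-\mathcal L-1)$. So, with probability at least $1/2$, every $U(f,\beta)$ which misses $S$ has at most $N^{3/2}$ elements. Under the hypothesis of the lemma, $U(f,\beta)$ misses $S$. It also contains every pair with $\|\nabla_ef\|>(1+\varepsilon)\beta$. ∎

*Proof of Theorem 1.5.* With expected work $O(N^2)$, the algorithm of [BS] finds a set $E_0$ of $O(N^{3/2})$ pairs whose path metric is at most $3\rho$. Put $E_1=E_0\cup S$, with $S$ as in Lemma 6.1.

For $i=1,\dots,H$, where $H=\lceil1/\varepsilon\rceil$, apply Theorem 1.4 to the graph $(\mathcal M,E_i)$. Let $f_i$ be the selection obtained. Put

$$\beta_i=\max_{e\in E_i}\|\nabla_ef_i\|,\qquad V_i=\{e:\ \|\nabla_ef_i\|>(1+\varepsilon)\beta_i\},\qquad E_{i+1}=E_i\cup V_i.$$

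Finding $V_i$ takes one pass over the matrix, that is, work $O(DN^2)$. If $\#V_i>N^{3/2}$, start again with a new sample. By Lemma 6.1, the expected number of attempts is at most $2$. Every graph used has $O\big((D^2\log(N/\varepsilon)+1/\varepsilon)N^{3/2}\big)$ edges. This gives the bound on the work.

Return the selection $f=\frac1H\sum f_i$. The path metric of $E_i$ lies between $\rho$ and $3\rho$. Therefore $\beta_i\le(1+\varepsilon)|F|$, and $\|\nabla_ef_i\|\le3\beta_i$ for every pair $e$. Since $V_i\cap E_i=\emptyset$, each pair belongs to at most one $V_i$. Hence

$$\|\nabla_ef\|\le\Big(1+\varepsilon+\frac3H\Big)(1+\varepsilon)|F|\le(1+9\varepsilon)|F|.$$

It remains to replace $\varepsilon$ by $\varepsilon/9$. ∎

## 7. Lower bounds and the exact problem.

*Proof of Theorem 1.7(a).* Let $q=\lfloor N/3\rfloor$, and choose disjoint sets $A_0,A_1,B$ of $q$ points each. Put $F=\{0\}$ on $A_0$, $F=\{1\}$ on $A_1$, and $F=[0,1]$ elsewhere. Choose a uniformly random pair $(a,b)\in(A_0\cup A_1)\times B$. Put $\rho(a,b)=1/(3c)$, and let all other non-zero distances be $1$.

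Then $|F|=1$, so a correct output satisfies $|f(a)-f(b)|\le1/3$. Any fixed selection does this for at most half of the pairs $(a,b)$.

Suppose that an algorithm has expected work at most $W$. Stopped after $4W$ operations, it succeeds with probability at least $3/4$. Fix its random choices and run it on the matrix with all non-zero distances equal to $1$. Unless this run reads the entry $(a,b)$, the run on $\rho$ is the same. Hence $3/4\le1/2+4W/(2q^2)$, and $W\ge q^2/8$. ∎

For the other two parts, consider a system with three terms in each inequality:

$$\sum_{i=1}^3a_{ji}\,z_{\pi(j,i)}\le b_j\quad(1\le j\le q),\qquad z\in[-1,1]^p. \tag{7.1}$$

We assume that $\sum_i|a_{ji}|\le1$. We also assume that $b_j\ge-\sum_i|a_{ji}|$, since otherwise the system is plainly unsolvable.

We construct a graph and a mapping $F$ into $\ell_\infty^3$. Let $\mathbf 1=(1,1,1)$, and let $e_1,e_2,e_3$ be the standard basis. Take vertices $x_1,\dots,x_p$ and $y_1,\dots,y_q$, with

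$$F(x_s)=\{30\cdot\mathbf1+(z,-z,0):|z|\le1\},\qquad F(y_j)=\Big\{w\in[-1,1]^3:\sum_i|a_{ji}|\,w_i\le b_j\Big\}.$$

To make the graph connected, join consecutive $x_s$ by edges of length $2$.

For each pair $(j,i)$ put $(\sigma,\iota)=(1,1)$ if $a_{ji}\ge0$, and $(\sigma,\iota)=(-1,2)$ otherwise. Add a path $x_{\pi(j,i)},\,v,\,v',\,y_j$ with new vertices $v,v'$ and edge lengths $10,30,10$. Put

$$F(v)=\{(30+\zeta)\mathbf1-10e_\iota:|\zeta|\le1\},\qquad F(v')=\{\zeta'\mathbf1+10e_i:|\zeta'|\le1\}.$$

**Lemma 7.1.** *(i) For every $z\in[-1,1]^p$ there is a $1$-Lipschitz map $f$ on this graph such that $f(x)\in F(x)$ at all vertices, except those $y_j$ whose inequality $z$ violates.*

*(ii) Let $\varepsilon\ge0$. If $f$ is a selection with $\|f\|_{\rm Lip}\le1+\varepsilon$, then the parameters $z_s$ of the points $f(x_s)$ satisfy (7.1) with $b_j+50\varepsilon$ in place of $b_j$.*

*Proof.* For any $z_{\pi(j,i)},\zeta,\zeta'\in[-1,1]$ and $w\in[-1,1]^3$, the increments along the three edges of the path have norms

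$$10+\sigma z_{\pi(j,i)}-\zeta,\qquad30+\zeta-\zeta',\qquad10+\zeta'-w_i.$$

For the middle edge we use that some coordinate differs from both $\iota$ and $i$.

To prove (i), take $\zeta=\zeta'=w_i=\sigma z_{\pi(j,i)}$. In (ii), the three norms add up to at most $50(1+\varepsilon)$. Hence $\sigma z_{\pi(j,i)}\le w_i+50\varepsilon$. Multiply by $|a_{ji}|$ and sum over $i$. ∎

*Proof of Theorem 1.7(b).* Any system in bounded variables is brought to the form (7.1) with linear work, by introducing partial sums as new variables and rescaling. By Lemma 7.1, it is solvable if and only if $|F|\le1$. ∎

The lemma also shows that if the dependence on $1/\varepsilon$ in Theorem 1.4 were polylogarithmic, then every system (7.1) could be solved to high accuracy with nearly linear work.

*Proof of Theorem 1.7(c).* Take a finite $3$-regular graph $\Gamma$ of girth greater than $N_0$ [ES]. Let the variables $z_s\in[-1,1]$ be signed flows along its edges. For each vertex $j$ of $\Gamma$, require that one third of the net inflow at $j$ be at most $-1/3$. This is a system of the form (7.1). Let $F$ be the corresponding mapping.

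The net inflows add up to zero. By Lemma 7.1(ii), a selection with seminorm at most $1+\varepsilon$ can exist only if $50\varepsilon\ge1/3$. Thus $|F|\ge151/150$.

Now let $\mathcal M'\subset\mathcal M$ have at most $N_0$ points, and put $U=\{j:y_j\in\mathcal M'\}$. The set $U$ induces a forest in $\Gamma$. Direct the edges of each of its trees away from a root. Direct the edges with one end in $U$ out of $U$, and the remaining edges arbitrarily. Send a unit flow along each edge.

Every vertex of $U$ has at most one incoming edge, so its inequality holds. By Lemma 7.1(i), the restriction of $F$ to $\mathcal M'$ has a $1$-Lipschitz selection. ∎
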